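\documentclass[aps,pra,preprint,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cs}{{\cal S}}
\newcommand{\ch}{{\cal H}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cm}{{\cal M}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bW}{{\bf W}}

\begin{document}

\title{Entropy of Quantum Histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brun and Hartle proved a chain of inequalities among three entropies of
classical histories and left its quantum counterpart open. We prove the chain
for every decoherent set of projections on the history space of a
finite-dimensional quantum system, either closed or coupled to an initially
uncorrelated environment. The central inequality is that the history space
entropy is at least the von Neumann entropy of the initial state. This proves a
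conjecture of Isham and Linden, and for closed systems we find all the sets that
attain the bound. For Markovian evolution we add a term for the entropy supplied
by the dynamics, which is exact in the classical case. For sets that do not
decohere we obtain a correction linear in the interference, and show that its
coefficient is asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}

A coarse-grained description of a system should not contain more information
than the state of the system does. For alternatives at one time this is a
familiar theorem. Let $\rho$ be a density matrix, let $\{P_\alpha\}$ be an
exhaustive set of orthogonal projections, and put $p_\alpha=\tr(P_\alpha\rho)$.
The largest entropy compatible with these probabilities \cite{Jay57} satisfies
\begin{equation}\label{single}
-\sum_\alpha p_\alpha\ln\frac{p_\alpha}{\tr P_\alpha}\ \ge\
\cs(\rho)\equiv-\tr(\rho\ln\rho)\ .
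\end{equation}
(We use natural logarithms throughout.)

Entropies can also be assigned to sets of histories
\cite{LP88,GH90,Har95,IL97,Rud99}. For classical stochastic systems, Brun and
Hartle \cite{BH99} constructed an initial condition entropy, a dynamically
constrained entropy and a history space entropy, and showed that
\begin{equation}\label{chain}
S_{ic}\ \le\ S_{dc}\ \le\ S_{hs}\ .
\end{equation}
Their proof rests on a probability distribution $\bW$ for fine-grained
histories. They observed that the corresponding quantum operator is not
positive, so that the proof does not carry over.

The missing step is the analog of (\ref{single}) for histories, and it is the
subject of an earlier conjecture. In 1996 Isham and Linden \cite{IL97} proposed
that their information-entropy, minimized over all consistent sets, equals
$\cs(\rho)$ up to normalization. They proved this for homogeneous histories,
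which are represented by single chains of projections, and in certain examples.
The homogeneous case is now also covered by the theory of observational entropy
\cite{SDA19,BSS23,SSGWJ}, because chains describe sequences of measurements.
General histories are represented by sums of chains, which need not describe any
measurement. Alternatives extended in time, such as whether a particle ever
enters a region, are of this kind \cite{Har91}. For them, the known bound on the
norm of $\bW$ \cite{Ful26} gives only $S_{hs}\ge-\ln\|\rho\|$, where $\|\rho\|$
is the largest eigenvalue of $\rho$. As far as we know, the conjecture has
remained open.

In this paper we prove that $S_{hs}\ge\cs(\rho)$ for every decoherent set, and
deduce both (\ref{chain}) and the Isham--Linden conjecture. Section II defines
the quantum entropies. Section III derives an identity that holds for all sets
of histories, decoherent or not, and draws the inequalities from it. In Section
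IV we use three exactly soluble models to show that the usual routes to such
inequalities fail here, and that our correction for interference is
asymptotically optimal.

\section{Entropies of Quantum Histories}

\subsection{Histories and Decoherence}

Consider a system with a Hilbert space $\ch$ of finite dimension $d$, and a net
of times $t_1<\cdots<t_N$. The state at $t_1$ is $\rho$. To include the analog
of stochastic evolution, we allow a finite-dimensional environment which starts
in a state $|0\rangle$, uncorrelated with the system. (A mixed state of the
environment can be purified.) Let $U_k$ be the joint unitary evolution from
$t_1$ to $t_k$, and write $A(t_k)=U_k^\dagger(A\otimes I)U_k$ for an operator
$A$ on $\ch$. No Markov property is assumed. A {\it closed} system is one with
no environment.

Isham's history space \cite{Ish94} is the product
$\ch_N\otimes\cdots\otimes\ch_1$ of one copy of $\ch$ for each time. To a
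product operator $\bA=A^N\otimes\cdots\otimes A^1$ on it we assign the class
operator
\begin{equation}\label{class}
C(\bA)=A^N(t_N)\cdots A^1(t_1)\ ,
\end{equation}
and we extend $C$ to all operators by linearity \cite{ILS94}. A set of histories
$\{c_\alpha\}$ is any set of orthogonal projections $\bP_\alpha$ on history
space that sum to the identity. Their class operators $C_\alpha=C(\bP_\alpha)$
also sum to the identity.

Each history has a {\it branch vector}
\begin{equation}\label{branch}
v_\alpha=C_\alpha\left(\rho^{1/2}\otimes|0\rangle\right)\ ,\qquad
v\equiv\sum_\alpha v_\alpha=\rho^{1/2}\otimes|0\rangle\ .
\end{equation}
These are linear maps from $\ch$ to the joint Hilbert space, with the inner
product $\langle X,Y\rangle=\tr(X^\dagger Y)$. The vector $v$ has unit norm. The
decoherence functional and the probabilities are
\begin{equation}\label{dfun}
D(\alpha,\beta)=\langle v_\beta,v_\alpha\rangle\ ,\qquad
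p_\alpha=\re\langle v,v_\alpha\rangle=\sum_\beta\re D(\alpha,\beta)\ .
\end{equation}
We call the set {\it decoherent} if
\begin{equation}\label{decoh}
\re D(\alpha,\beta)=0\qquad\text{for }\alpha\ne\beta\ .
\end{equation}
This is weak decoherence, so our results also hold when the whole of
$D(\alpha,\beta)$ is required to be diagonal. For a decoherent set
$p_\alpha=\|v_\alpha\|^2$. For other sets the $p_\alpha$ are the linear
probabilities of Goldstein and Page \cite{GP95}. Histories with $v_\alpha=0$ are
omitted from all sums below.

\subsection{Three Entropies}

\noindent{\sl History space entropy}.

Maximizing $-\tr(\widetilde\bW\ln\widetilde\bW)$ over density matrices on
history space with $\tr(\bP_\alpha\widetilde\bW)=p_\alpha$ gives \cite{BH99}
\begin{equation}\label{shs}
S_{hs}(\{c_\alpha\})=-\sum_\alpha p_\alpha\ln\frac{p_\alpha}{\tr\bP_\alpha}\ .
\end{equation}

\noindent{\sl Initial condition entropy}.

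Keep the dynamics fixed, and call an initial state $\tilde\rho$
{\it admissible} if it gives the same $\re D(\alpha,\beta)$ as $\rho$ on the set
in question. Then
\begin{equation}\label{sic}
S_{ic}(\{c_\alpha\})=\max_{\tilde\rho\ {\rm admissible}}\cs(\tilde\rho)\ .
\end{equation}
This is the construction of Gell-Mann and Hartle \cite{GH90,Har95}. They require
the imaginary part of $D$ to be reproduced as well. That can only lower
$S_{ic}$, so our upper bounds apply to their definition too.

\medskip
\noindent{\sl Dynamically constrained entropy}.

Classically, $S_{dc}$ is the maximum over admissible initial conditions of the
entropy of the fine-grained histories. Quantum mechanics has no unique
finest-grained decoherent set. However, the classical fine-grained entropy is
also the least value of $S_{hs}$, and in that form it generalizes. Following
\cite{Har95,IL97}, let $S_{\min}(\rho)$ be the infimum of $S_{hs}$ over all sets
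that decohere when the initial state is $\rho$. We define
\begin{equation}\label{sdc}
S_{dc}(\{c_\alpha\})=\sup_{\tilde\rho\ {\rm admissible}}S_{\min}(\tilde\rho)\ .
\end{equation}
We check in Section III\,C that (\ref{sic}) and (\ref{sdc}) reduce to the
entropies of \cite{BH99} for classical Markov chains.

\subsection{The Volume of a History}

The entropy $S_{hs}$ involves the volume $\tr\bP_\alpha$, while the
probabilities involve only the class operator. The two are related as follows.
Write $\hat C(\bA)=\langle0|C(\bA)|0\rangle$ and
$\hat C_\alpha=\hat C(\bP_\alpha)$, which are operators on $\ch$. There is an
operator $\bB$ on history space such that, for all $\bA$ and all $X$ on $\ch$,
\begin{equation}\label{contr}
\tr[\hat C(\bA)X]=\tr(\bA X_1\bB)\ ,\qquad\|\bB\|\le1\ .
\end{equation}
Here $X_1$ is $X$ acting on the factor $\ch_1$. Such representations are known
for unitary \cite{ILS94} and Markovian \cite{Ful26} evolution.

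To see (\ref{contr}) in general, identify the system with $\ch_1$. Let
$\Sigma_k$ exchange $\ch_k$ and $\ch_1$, and put
\begin{equation}
\bB=\langle0|\,(U_N^\dagger\Sigma_NU_N)\cdots(U_2^\dagger\Sigma_2U_2)\,|0\rangle\ .
\end{equation}
This is a compression of a unitary operator, so $\|\bB\|\le1$. If $A^k$ acts on
$\ch_k$, the partial trace of $A^kU_k^\dagger\Sigma_kU_k$ over $\ch_k$ is
$A^k(t_k)$. Each $\ch_k$ with $k\ge2$ occurs in just one factor of $\bB$, and so
\begin{equation}
\hat C(\bA)=\tr_{2\cdots N}\left[(A^N\otimes\cdots\otimes A^2\otimes I)\,\bB\right]A^1\ .
\end{equation}
Multiplying by $X$ and taking the trace gives (\ref{contr}) for products, and
hence for all $\bA$.

In particular $p_\alpha=\re\tr(\bP_\alpha\bW)$ with $\bW=\rho_1\bB$, where
$\rho_1$ is $\rho$ acting on $\ch_1$. Maximizing (\ref{contr}) over
$\|X\|\le1$ bounds the trace norm of the class operator:
\begin{equation}\label{volume}
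\|\hat C_\alpha\|_1\ \le\ \tr\bP_\alpha\ .
\end{equation}

\section{Inequalities Among the Entropies}

\subsection{An Identity for Branch Vectors}

We first prove a statement about vectors in a finite-dimensional Hilbert space.
It involves the even function
\begin{equation}\label{phi}
\phi(u)=u\coth u-1\ ,\qquad\phi(0)=0\ ,\qquad0\le\phi(u)\le|u|\ .
\end{equation}

{\it Let $v_\alpha$ be finitely many vectors whose sum $v$ has unit norm, and
define $D(\alpha,\beta)$ and $p_\alpha$ by (\ref{dfun}). Suppose that a positive
definite operator $G$ and numbers $m_\alpha$ satisfy}
\begin{equation}\label{hyp}
\left|\langle v,G^{-1+i\tau}v_\alpha\rangle\right|\le m_\alpha
\qquad\text{\it for all real }\tau\ .
\end{equation}
{\it Then for all $w_\alpha>0$ with $\sum_\alpha w_\alpha m_\alpha\le1$,}
\begin{equation}\label{master}
-\sum_\alpha p_\alpha\ln w_\alpha+\langle v,(\ln G)v\rangle\ \ge\
\frac12\sum_{\alpha,\beta}\re D(\alpha,\beta)\,
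\phi\!\left(\ln\frac{w_\alpha}{w_\beta}\right)\ .
\end{equation}

We shall write the difference of the two sides as a sum of two non-negative
terms. We need the kernels
\begin{equation}
k_+(\tau)=\frac{\pi}{4\cosh^2(\pi\tau/2)}\ ,\qquad
k_-(\tau)=\frac{\pi}{4\sinh^2(\pi\tau/2)}\ ,
\end{equation}
and the following integrals over the real line:
\begin{equation}\label{fourier}
\int d\tau\,k_-(\tau)\,(1-\cos u\tau)=\phi(u)\ ,\qquad
\int d\tau\,k_+(\tau)\cos u\tau=\frac{u}{\sinh u}\ .
\end{equation}
For the first, expand $k_-=\sum_{j\ge1}j\pi e^{-j\pi|\tau|}$. Integrating term
by term gives $\sum_j2u^2/(u^2+j^2\pi^2)$, the partial fraction series of
$\phi$. The second follows from $\int k_+=1$, the relation
$k_+(\tau)=k_-(\tau)-4k_-(2\tau)$, and $\phi(u)-2\phi(u/2)=1-u/\sinh u$.

Let $G=\sum_gg\,\Pi_g$ be the spectral decomposition of $G$, and put
\begin{equation}
y_{\alpha g}=\re\langle v,\Pi_gv_\alpha\rangle\ ,\qquad
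u_{\alpha g}=\ln(g/w_\alpha)\ .
\end{equation}
The $y_{\alpha g}$ may have either sign. Their marginals are
$\sum_gy_{\alpha g}=p_\alpha$ and
$\sum_\alpha y_{\alpha g}=\langle v,\Pi_gv\rangle$, and their total is $1$. The
left side of (\ref{master}) is therefore $\sum y_{\alpha g}u_{\alpha g}$. Insert
the elementary identity
\begin{equation}
u=\phi(u)+1-e^{-u}\frac{u}{\sinh u}
\end{equation}
to obtain
\begin{equation}\label{split}
\sum_{\alpha,g}y_{\alpha g}u_{\alpha g}
=\sum_{\alpha,g}y_{\alpha g}\,\phi(u_{\alpha g})+R_+\ ,\qquad
R_+=1-\sum_{\alpha,g}y_{\alpha g}\,\frac{w_\alpha}{g}\,
\frac{u_{\alpha g}}{\sinh u_{\alpha g}}\ .
\end{equation}

The part of $\re[w_\alpha^{-i\tau}\langle v,G^{-1+i\tau}v_\alpha\rangle]$ that
is even in $\tau$ is $\sum_gy_{\alpha g}\,g^{-1}\cos(u_{\alpha g}\tau)$. The
second integral in (\ref{fourier}) thus gives
\begin{equation}\label{rplus}
R_+=1-\sum_\alpha w_\alpha\int d\tau\,k_+(\tau)\,
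\re\left[w_\alpha^{-i\tau}\langle v,G^{-1+i\tau}v_\alpha\rangle\right]\ .
\end{equation}
By (\ref{hyp}), $R_+\ge1-\sum_\alpha w_\alpha m_\alpha\ge0$.

Next define
\begin{equation}\label{rminus}
R_-=\frac12\int d\tau\,k_-(\tau)\,
\Big\|G^{i\tau}v-\sum_\alpha w_\alpha^{i\tau}v_\alpha\Big\|^2\ \ge\ 0\ .
\end{equation}
The vector inside the norm vanishes at $\tau=0$, so the integral converges.
Expand the square, and use
$\sum y_{\alpha g}=\sum\re D(\alpha,\beta)=1$. Its even part is
\begin{equation}
2\sum_{\alpha,g}y_{\alpha g}\left[1-\cos(u_{\alpha g}\tau)\right]
-\sum_{\alpha,\beta}\re D(\alpha,\beta)
\left[1-\cos\left(\tau\ln\frac{w_\alpha}{w_\beta}\right)\right]\ .
\end{equation}
The first integral in (\ref{fourier}) now evaluates $R_-$. Combining the result
with (\ref{split}), we find
\begin{equation}\label{identity}
-\sum_\alpha p_\alpha\ln w_\alpha+\langle v,(\ln G)v\rangle
=\frac12\sum_{\alpha,\beta}\re D(\alpha,\beta)\,
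\phi\!\left(\ln\frac{w_\alpha}{w_\beta}\right)+R_++R_-\ .
\end{equation}
This proves (\ref{master}).\footnote{The argument is a real-variable form of
complex interpolation, which was applied to entropy inequalities for positive
maps in \cite{Bei13,MHR17}. The kernel $k_+$ arises from Hirschman's refinement
of the three-lines theorem \cite{Hir52} and is familiar from \cite{SBT17}. The
operators $G$ used below are of the relative modular type employed by Petz
\cite{Pet86}. In our setting, decoherence takes over the role of positivity.}

For a decoherent set the right side of (\ref{master}) vanishes. Choosing
$w_\alpha=p_\alpha/m_\alpha$, we then have
\begin{equation}\label{decmaster}
-\sum_\alpha p_\alpha\ln\frac{p_\alpha}{m_\alpha}\ \ge\
-\langle v,(\ln G)v\rangle\ .
\end{equation}

\subsection{The Lower Bound on History Space Entropy}

Our main result is that {\it every decoherent set of histories satisfies}
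\begin{equation}\label{main}
\cs(\rho)\ \le\ -\sum_\alpha p_\alpha\ln\frac{p_\alpha}{\|\hat C_\alpha\|_1}
\ \le\ S_{hs}(\{c_\alpha\})\ .
\end{equation}

Let $\Pi$ project onto the support of $\rho$. Complex powers of $\rho$ will be
taken on this support and set to zero off it. The branch vectors lie in the
space of maps $X$ with $X\Pi=X$, and on that space $GX=X\rho$ defines a positive
definite operator. From (\ref{branch}),
\begin{equation}\label{gclosed}
-\langle v,(\ln G)v\rangle=\cs(\rho)\ ,\qquad
\langle v,G^{-1+i\tau}v_\alpha\rangle=\tr(\hat C_\alpha\rho^{i\tau})\ .
\end{equation}
Since $\|\rho^{i\tau}\|=1$, condition (\ref{hyp}) holds with
$m_\alpha=\|\hat C_\alpha\|_1$. This number is positive, because
$0<p_\alpha=\re\tr(\hat C_\alpha\rho)\le m_\alpha$. The first inequality in
(\ref{main}) is then (\ref{decmaster}), and the second is (\ref{volume}).

The first inequality makes no reference to history space. It holds for any
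decoherent class operators that sum to the identity, however they are
constructed.

The chain (\ref{chain}) follows. Let $\{c_\alpha\}$ be decoherent and let
$\tilde\rho$ be admissible. Applying (\ref{main}) to all the sets that decohere
for $\tilde\rho$ gives $\cs(\tilde\rho)\le S_{\min}(\tilde\rho)$. The set
$\{c_\alpha\}$ is one of them, with unchanged probabilities, so
$S_{\min}(\tilde\rho)\le S_{hs}(\{c_\alpha\})$. Taking the supremum over
$\tilde\rho$,
\begin{equation}\label{qchain}
\cs(\rho)\ \le\ S_{ic}(\{c_\alpha\})\ \le\ S_{dc}(\{c_\alpha\})\ \le\
S_{hs}(\{c_\alpha\})\ .
\end{equation}

The assumption about the environment cannot simply be dropped. Suppose that it
starts maximally entangled with the system, and that the two are exchanged
between $t_1$ and $t_2$. Two-time histories are then ordinary projections for
the pair. A set containing the projection onto the entangled state has
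$S_{hs}=0$, although $\cs(\rho)=\ln d$.

\subsection{The Entropy Supplied by the Dynamics}

The classical fine-grained entropy exceeds $\cs(\rho)$ by the entropy of the
transition probabilities \cite{BH99}. We now find a quantum counterpart of this
term. Suppose the system meets a fresh part of the environment at each step, so
that it evolves from $t_k$ to $t_{k+1}$ by a channel $\ce_k$. Let $\rho(t_k)$ be
its state at $t_k$.

For a linear map $\cm$ on operators, the Jamio{\l}kowski operator is
$J[\cm]=\sum_{a,b}\cm(|a\rangle\langle b|)\otimes|b\rangle\langle a|$. It is
Hermitian when $\cm$ is completely positive. Split a channel into finitely many
completely positive parts, $\ce=\sum_j\cm_j$, and choose weights $\gamma_j>0$
with
\begin{equation}\label{weights}
\sum_j\gamma_j\,\big|J[\cm_j]\big|\ \le\ I\ .
\end{equation}
Define the entropy of one step as a supremum over all such choices:
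\begin{equation}\label{step}
s(\ce,\rho)=\sup\ \sum_j\tr[\cm_j(\rho)]\,\ln\gamma_j\ .
\end{equation}
For $N=2$ the operator $\bB$ in (\ref{contr}) is $J[\ce]$. Hence
$|J[\ce]|\le I$, a single part with $\gamma=1$ is allowed, and $s\ge0$. We shall
show that {\it every decoherent set satisfies}
\begin{equation}\label{markov}
S_{hs}(\{c_\alpha\})\ \ge\ \cs(\rho)+\sum_{k=1}^{N-1}s\big(\ce_k,\rho(t_k)\big)\ .
\end{equation}

Fix a splitting $\cm^k_j$ and weights $\gamma^k_j$ at each step. The decoherence
functional depends only on the channels, so we may take the Kraus operators
$K^k_e$ of $\ce_k$ to be those of its parts, collected together. Let $j(e)$
label the part to which $K^k_e$ belongs. After multiplication by $U_N$, which
does not change inner products, the branch vector of a product $\bA$ is
\begin{equation}
v(\bA)=\sum_{e_1,\ldots,e_{N-1}}
A^NK^{N-1}_{e_{N-1}}\cdots A^2K^1_{e_1}A^1\rho^{1/2}
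\otimes|e_1\cdots e_{N-1}\rangle\ .
\end{equation}
Let $\Gamma$ multiply $|e_1\cdots e_{N-1}\rangle$ by $\prod_k\gamma^k_{j(e_k)}$,
and take $GX=\Gamma^{-1}X\rho$. Then
\begin{equation}\label{gmarkov}
-\langle v,(\ln G)v\rangle=\cs(\rho)
+\sum_{k,j}\tr\big[\cm^k_j(\rho(t_k))\big]\ln\gamma^k_j\ .
\end{equation}
With $\ce'_k=\sum_j(\gamma^k_j)^{1-i\tau}\cm^k_j$, we also have
\begin{align}
\langle v,G^{-1+i\tau}v(\bA)\rangle
&=\tr\big[A^N\ce'_{N-1}\big(\cdots A^2\ce'_1(A^1\rho^{i\tau})\cdots\big)\big]
\nonumber\\
&=\tr\big[\bA\,(\rho^{i\tau})_1\,J[\ce'_1]\cdots J[\ce'_{N-1}]\big]\ ,
\label{link}
\end{align}
where $J[\ce'_k]$ acts on $\ch_{k+1}\otimes\ch_k$. The second line follows by
using $\cm(Y)=\tr_k[(I\otimes Y)J[\cm]]$ at each step. By linearity it holds for
all $\bA$.

Each $J[\ce'_k]$ is a contraction. Indeed, write $J_j=J[\cm^k_j]$. For unit
vectors $a$ and $b$, the Cauchy--Schwarz inequality and (\ref{weights}) give
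\begin{equation}
\big|\langle a|J[\ce'_k]|b\rangle\big|\le
\sum_j\gamma^k_j\,\big\langle a\big|\,|J_j|\,\big|a\big\rangle^{1/2}
\big\langle b\big|\,|J_j|\,\big|b\big\rangle^{1/2}\le1\ .
\end{equation}
Thus (\ref{hyp}) holds with $m_\alpha=\tr\bP_\alpha$. Equations
(\ref{decmaster}) and (\ref{gmarkov}), optimized at each step, give
(\ref{markov}).

A classical Markov chain is the channel with parts
$\cm_{xy}(X)=p(y|x)\langle x|X|x\rangle\,|y\rangle\langle y|$. Here
$J[\cm_{xy}]=p(y|x)\,|yx\rangle\langle yx|$, so we may take
$\gamma_{xy}=1/p(y|x)$ for each possible transition. For diagonal $\rho$, this
choice makes the right side of (\ref{markov}) the Shannon entropy of the
fine-grained paths. The set of those paths decoheres and has exactly this
entropy. Hence (\ref{markov}) is attained, and $S_{\min}(\rho)$ is the classical
fine-grained entropy.

For a set of classical histories, moreover, $D(\alpha,\beta)$ depends only on
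the diagonal of $\tilde\rho$. Deleting the off-diagonal elements cannot lower
$\cs(\tilde\rho)$. It cannot lower $S_{\min}(\tilde\rho)$ either, since the
fine-grained paths decohere for every $\tilde\rho$. So (\ref{sic}) and
(\ref{sdc}) may be restricted to diagonal states, where they are the entropies
of \cite{BH99} with the initial time taken as the first of the net.

\subsection{Isham and Linden's Conjecture}

For a closed system, the entropies of Isham and Linden \cite{IL97} are
\begin{align}
I_x(\{c_\alpha\})&=-\sum_\alpha p_\alpha\ln p_\alpha
+x\sum_\alpha p_\alpha\ln\frac{\tr\bP_\alpha}{d^N}\nonumber\\
&=S_{hs}(\{c_\alpha\})+(x-1)\sum_\alpha p_\alpha\ln\tr\bP_\alpha-xN\ln d\ .
\label{ix}
\end{align}
Their conjecture is the case $x=2$ of the following statement:
{\it for every $x\ge1$,}
\begin{equation}\label{conj}
\min_{\{c_\alpha\}\ {\rm decoherent}}I_x(\{c_\alpha\})=\cs(\rho)-xN\ln d\ .
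\end{equation}

The lower bound follows from (\ref{main}) and (\ref{ix}), because
$\tr\bP_\alpha\ge1$. As Isham and Linden noted, it is attained by chains of
rank-one projections onto the evolved eigenvectors of $\rho$. Only the chains
that repeat one eigenvector have nonzero class operators, and their
probabilities are the eigenvalues of $\rho$. This proves (\ref{conj}). It also
shows that $S_{\min}(\rho)=\cs(\rho)$, so that $S_{ic}=S_{dc}$ for closed
systems.

Isham and Linden suggested using minimum entropy to select a preferred set of
histories. The identity (\ref{identity}) tells us which sets are selected.
{\it A decoherent set of histories of a closed system has $S_{hs}=\cs(\rho)$ if
and only if, for each history with $p_\alpha>0$, the class operator $C_\alpha$
is a projection of rank $\tr\bP_\alpha$ onto a subspace of an eigenspace of
$\rho$.}

To prove necessity, take $m_\alpha=\tr\bP_\alpha$,
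$w_\alpha=p_\alpha/m_\alpha$ and $GX=X\rho$. Then
$S_{hs}-\cs(\rho)=R_++R_-$, so equality requires $R_+=0$. By (\ref{rplus}),
(\ref{gclosed}) and continuity,
\begin{equation}\label{equal}
\re\left[w_\alpha^{-i\tau}\tr(C_\alpha\rho^{i\tau})\right]
=\tr\bP_\alpha\ge\|C_\alpha\|_1\qquad\text{for all }\tau\ .
\end{equation}
Write $C_\alpha=\sum_i\sigma_i|a_i\rangle\langle b_i|$ with singular values
$\sigma_i>0$. At $\tau=0$, (\ref{equal}) forces
$\langle b_i|\Pi|a_i\rangle=1$. So $C_\alpha$ is positive, is supported on
$\Pi$, and has trace $\tr\bP_\alpha$. If $\Pi_r$ are the spectral projections of
$\rho$, (\ref{equal}) now reads
\begin{equation}
\sum_{r>0}\tr(C_\alpha\Pi_r)\left[1-\cos\left(\tau\ln\frac{r}{w_\alpha}\right)\right]=0\ .
\end{equation}
Hence $C_\alpha$ is supported on the eigenspace $r=w_\alpha$. Decoherence then
gives $\tr(C_\alpha C_\beta)=0$, and by positivity $C_\alpha C_\beta=0$, for
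distinct histories of nonzero probability. By (\ref{branch}) their class
operators sum to $\Pi$. Multiplying that sum by $C_\alpha$ gives
$C_\alpha^2=C_\alpha$, as claimed.

Conversely, suppose the $C_\alpha$ have the stated form, with eigenvalues
$r_\alpha$. Then $p_\alpha=r_\alpha\tr\bP_\alpha$, and
$S_{hs}=-\sum_\alpha\tr(C_\alpha\rho\ln\rho)=\cs(\rho)$.

For $x>1$, (\ref{ix}) shows that a minimizing set must in addition have
$\tr\bP_\alpha=1$ whenever $p_\alpha>0$. In every case the selected histories
have the class operators of a single measurement of $\rho$.

\subsection{Approximate Decoherence}

Realistic sets of histories decohere only approximately. The inequality
(\ref{master}) applies to them unchanged. Take any set with positive linear
probabilities, and put $w_\alpha=p_\alpha/\tr\bP_\alpha$. Then (\ref{master}),
(\ref{gclosed}) and (\ref{volume}) give
\begin{equation}\label{approx}
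S_{hs}(\{c_\alpha\})-\cs(\rho)\ \ge\ \sum_{\alpha<\beta}\re D(\alpha,\beta)\,
\phi\!\left(\ln\frac{w_\alpha}{w_\beta}\right)\ .
\end{equation}
For Markovian evolution, $\cs(\rho)$ may be replaced here by the right side of
(\ref{markov}).

Since $\phi\ge0$, only destructive interference can bring $S_{hs}$ below
$\cs(\rho)$. Since $\phi(u)\le|u|$, each destructively interfering pair costs at
most $|\re D(\alpha,\beta)|\,|\ln(w_\alpha/w_\beta)|$. No further factor
depending on the dimension or the number of times appears.

\subsection{R\'enyi Entropies and Infinite Dimensions}

For a decoherent set of histories of a closed system, the first inequality in
(\ref{main}) extends to R\'enyi entropies of all orders. Put
$w_\alpha=p_\alpha/\|C_\alpha\|_1$, $Z=\sum_\alpha p_\alpha w_\alpha^{q-1}$ and
$T=\tr\rho^q$. Then
\begin{equation}\label{renyi}
Z\le T\quad(q>1)\ ,\qquad Z\ge T\quad(0<q<1)\ .
\end{equation}

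To show this, consider on the strip $0\le\re z\le(q+1)/2$ the bounded analytic
function
\begin{equation}
f(z)=\sum_\alpha w_\alpha^{q-z}\sum_{r>0}r^z\re\tr(C_\alpha\Pi_r)\ .
\end{equation}
It has $f(1)=Z$ and $f(q)=T$. On the left edge $|f|\le Z$, because
$\sum_r|\tr(C_\alpha\Pi_r)|\le\|C_\alpha\|_1$. On the right edge, where
$z=(q+1)/2+i\tau$,
\begin{equation}
f(z)=\tfrac12\langle\rho^{\bar z-1/2},X(\tau)\rangle
+\tfrac12\langle X(-\tau),\rho^{z-1/2}\rangle\ ,\qquad
X(\tau)=\sum_\alpha w_\alpha^{(q-1)/2-i\tau}v_\alpha\ .
\end{equation}
Decoherence gives $\|X(\tau)\|^2+\|X(-\tau)\|^2=2Z$, and the squared
Hilbert--Schmidt norm of $\rho^{z-1/2}$ is $T$. So $|f|\le(TZ)^{1/2}$ on this
edge. The three-lines theorem yields $|f(x)|\le Z\,(T/Z)^{x/(q+1)}$ for real $x$
in the strip. Setting $x=1$ when $q>1$, and $x=q$ when $q<1$, gives
(\ref{renyi}).

This argument also removes the restriction to finite $d$. Let $\ch$ be
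separable, and take countably many bounded class operators whose branch vectors
obey (\ref{decoh}) and sum to $\rho^{1/2}$. Every term of
$-\sum p_\alpha\ln w_\alpha$ is non-negative, and the sum is infinite unless
each $C_\alpha$ with $p_\alpha>0$ is trace class. If they all are, the proof for
$q>1$ applies to every finite subfamily, since it does not use the value of
$f(q)$. Hence $Z\le T$. As $q\downarrow1$, monotone convergence turns
$(1-Z)/(q-1)\ge(1-T)/(q-1)$ into
$-\sum p_\alpha\ln w_\alpha\ge\cs(\rho)$.

\section{Behavior of the Bounds in Simple Models}

In this section we examine three models with $N=2$. The first two are closed
systems with zero Hamiltonian. For these, (\ref{class}) shows that the
projection onto a unit vector $\sum\psi_{ab}|ab\rangle$ with real coefficients
has the matrix square $\psi^2$ as its class operator.

\subsection{A Three-State System}

Let $\rho={\rm diag}(\frac12,\frac14,\frac14)$. Let $\bP_1$ project onto the
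span of $|11\rangle$ and $(|12\rangle+|21\rangle+\sqrt5\,|33\rangle)/\sqrt7$,
and let $\bP_2$ be its complement. Then
\begin{equation}
C_1=\tfrac17\,{\rm diag}(8,1,5)\ ,\qquad C_2=\tfrac17\,{\rm diag}(-1,6,2)\ .
\end{equation}
The set decoheres exactly, since
$D(1,2)=(-\frac82+\frac64+\frac{10}4)/49=0$. Its probabilities are $11/14$ and
$3/14$.

The single-time bound (\ref{single}) can be proved by majorization: a projection
of rank $k$ has probability at most the sum of the $k$ largest eigenvalues of
$\rho$. Here $\bP_1$ has rank two, and its probability $11/14$ exceeds $3/4$.
Majorization therefore {\it fails} for decoherent histories, although all the
inequalities (\ref{renyi}) hold.

The observational entropy bound fails too. It uses the volumes
$\tr(C_\alpha^\dagger C_\alpha)$, which here are $90/49$ and $41/49$. By
concavity of the logarithm,
\begin{equation}
-\sum_\alpha p_\alpha\ln\frac{p_\alpha}{\tr(C_\alpha^\dagger C_\alpha)}
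\le\ln\frac{131}{49}<\frac32\ln2=\cs(\rho)\ .
\end{equation}
So the trace norm in (\ref{main}) cannot be replaced by the volume that works
for sequences of measurements.

\subsection{Two Interfering Histories}

Take $d=2L$ with $L$ even. Let $Q_1$ and $Q_2$ project onto the first and the
last $L$ basis vectors, and put $\rho=(r_1Q_1+r_2Q_2)/L$, with $r_1+r_2=1$ and
$u=\ln(r_1/r_2)>0$. The projections onto
\begin{equation}
|\chi_\pm\rangle=L^{-1/2}\sum_{a=1}^{L/2}
\big(|2a-1,2a\rangle\pm|2a,2a-1\rangle\big)
\end{equation}
have class operators $\pm Q_1/L$. Let $\bP_1$ project onto $\chi_+$ and the
vectors $|aa\rangle$ with $a\le L$. Let $\bP_2$ project onto $\chi_-$ and the
vectors $|aa\rangle$ with $a>L$. Both have rank $L+1$, and
\begin{equation}
C_1=(1+1/L)\,Q_1\ ,\qquad C_2=Q_2-Q_1/L\ .
\end{equation}
The remaining history has zero class operator. For large $L$ the probabilities
$p_1=r_1+r_1/L$ and $p_2=r_2-r_1/L$ are positive, and
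\begin{equation}
D(1,2)=-\delta\ ,\qquad\delta=\frac{r_1}{L}\left(1+\frac1L\right)\ .
\end{equation}
Expanding (\ref{shs}) in $1/L$ at fixed $u$, we find
\begin{equation}\label{model}
S_{hs}-\cs(\rho)=-\delta\left(u-1-e^{-u}\right)+O(\delta^2)\ .
\end{equation}
This is negative for $u\ge2$ and large $L$. Positivity of the linear
probabilities is thus not enough for (\ref{main}).

The right side of (\ref{approx}) in this model is
\begin{equation}
-\delta\left(u-1+\frac{2u}{e^{2u}-1}\right)+O(\delta^2)\ .
\end{equation}
The coefficient of $\delta$ agrees with that in (\ref{model}) up to terms
exponentially small in $u$. Neither the slope nor the constant in
$\phi(u)\simeq|u|-1$ can be improved.

\subsection{A Noisy Channel}

One might try to define $S_{dc}$ directly from $\bW$, using the spacetime
entropy $-\tr(\bW\ln|\bW|)$ studied in \cite{FP23,Ful26}. For closed systems
that quantity equals $\cs(\rho)$ \cite{Ful26}, so (\ref{conj}) identifies it
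with the least entropy of any decoherent set. For open systems the
identification fails.

Take $d=3$, $\rho=I/3$, and the Werner--Holevo channel \cite{WH02},
$\ce(X)=\frac12[(\tr X)I-X^{\rm T}]$. Then
\begin{equation}
\bW=\tfrac13J[\ce]=\tfrac16\Big(I-\sum_{a,b}|aa\rangle\langle bb|\Big)\ ,
\end{equation}
which has eight eigenvalues $1/6$ and one eigenvalue $-1/3$. Its spacetime
entropy is $\ln3+\frac43\ln2$. The histories that specify a basis vector at both
times decohere. Six of them have probability $1/6$ and the others vanish, so
$S_{hs}=\ln3+\ln2$, which is smaller. A dynamically constrained entropy based on
the spacetime entropy would therefore violate (\ref{chain}).

\section{Conclusions}

The classical ordering of the entropies of histories holds in quantum mechanics,
even though there is no positive distribution on fine-grained histories. Two
facts replace that distribution. The volume of a history bounds the trace norm
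of its class operator, and the branches of a decoherent set do not interfere.
Together they imply that no decoherent set has less missing information than the
initial state, and they settle the conjecture of Isham and Linden. When
decoherence is imperfect, the possible shortfall is linear in the interference.

For a closed system the minimum is reached only by sets that amount to a
measurement of the initial state. Minimizing history space entropy over all
decoherent sets therefore cannot, by itself, single out a quasiclassical realm.

Two questions remain. Our bound (\ref{markov}) is exact for unitary and for
classical evolution, but we have not determined $S_{\min}$ for general channels.
Also, for a closed system (\ref{main}) gives the same lower bound on $S_{hs}$
for every decoherent translate of a set in time. It does not show that $S_{hs}$
increases under translation, which is the second law for histories proposed in
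\cite{BH99}.

\end{document}
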